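# A short proof of global uniform regularity for the compressible Navier–Stokes equations with vanishing vertical viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Peng, Wu and Yao proved that small solutions of the anisotropic compressible Navier–Stokes equations in a half-space, with the slip boundary condition, are global. Their conormal bounds and decay rates are uniform in the vertical viscosity. We give a much shorter proof, built on one $H^1$ estimate for the linearized system and one product rule. It includes the construction and uniqueness of the solution and gives slightly stronger decay. It also shows that the whole family converges, uniformly for all times, as the vertical viscosity vanishes.

## 1. Introduction

### 1.1 The results

Write $x=(x_h,x_3)$, $u=(u_h,u_3)$ and $\dot f=\partial_tf+u\cdot\nabla f$. In $\mathbb R^3_+=\{x_3>0\}$ consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=Lu,\qquad u_3=\varepsilon\partial_3u_h=0\ \text{ on }x_3=0,\tag{1}$$
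where $P=\rho^3/3$, $L=\Delta_h+\varepsilon\partial_3^2+\nabla\operatorname{div}$ and $0\le\varepsilon<1$. Put
$$a=\rho-1,\quad U=(a,u),\quad w=\partial_3u_h-\nabla_hu_3,\quad J=\operatorname{diag}(\sqrt\varepsilon,\sqrt\varepsilon,1),\quad Su=(\partial_1u,\partial_2u,J\partial_3u).$$
Thus $w$ is the horizontal vorticity turned through a right angle, and $|Su|^2\simeq|\nabla_hu|^2+|\operatorname{div}u|^2+\varepsilon|\partial_3u|^2$.

Let $Z_1=\partial_1$, $Z_2=\partial_2$ and $Z_3=\varphi(x_3)\partial_3$. The weight $\varphi$ is smooth, has bounded derivatives, and is comparable to $\min(x_3,1)$; an example is $x_3/(1+x_3)$. With $\|\cdot\|$ the $L^2$ norm, set
$$\|f\|_{H^k_{co}}^2=\sum_{|\alpha|\le k}\|Z^\alpha f\|^2,\qquad \|f\|_{X_k}^2=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{H^1}^2 .$$
Define $H^k_{tan}$ and $Y_k$ in the same way using only horizontal derivatives $\partial_h^\alpha$, and let $W=Y_2\cap X_1$. Given an integer $m$ and $s=1-\zeta$, put
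$$\begin{aligned}
\mathcal E={}&\|U\|_{H^m_{co}}^2+\|\partial_3U\|_{H^{m-1}_{co}}^2+\|w\|_\infty^3+\|\partial_3a\|_\infty^3+\||\nabla_h|^{-s}(U,\partial_3U)\|^2\\
&+\|\partial_t(u,w,\partial_3u_3)\|_{H^2_{tan}}^2+\|Z_3\partial_t(w,\partial_3u_3)\|^2+\varepsilon\|\partial_3^2a\|_{H^2_{co}}^2,\\
\mathcal D={}&\|Su\|_{X_{m-1}}^2+\|\nabla a\|_{H^{m-1}_{co}}^2+\|S\partial_tu\|_W^2+\varepsilon\|\partial_3^2a\|_{H^2_{co}}^2 .
\end{aligned}$$
For a pair $V=(p,v)$ let $d(V)^2=\|\nabla p\|^2+\|Sv\|_{H^1}^2$. For $j=0,1$ put
$$E_j=\sum_{j\le|\alpha|\le m-1}\|\partial_h^\alpha U\|_{H^1}^2,\qquad D_j=\sum_{j\le|\alpha|\le m-1}d(\partial_h^\alpha U)^2 .$$

A solution of (1) is *strong* if, on every bounded time interval, $\inf\rho>0$ and
$$U\in L^\infty_t(H^1\cap L^\infty),\qquad \partial_tU\in L^2_tL^2,\qquad Su\in L^2_tH^1 .$$
This class contains every solution without vacuum for which $\sup\mathcal E+\int\mathcal D$ is locally finite.

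At $t=0$, the derivative $\partial_tu$ is computed from the equation. The data are *compatible* if
$$u_3=\partial_3u_h=\partial_tu_3=0\quad\text{on }x_3=0\text{ at }t=0.\tag{2}$$

**Theorem A.** *Let $m\ge5$ and $0<\zeta<1/7$. There are $\delta_*,C>0$, depending only on $m,\zeta,\varphi$, with the following property. Let $\varepsilon\in(0,1)$, and let the data be compatible with $\mathcal E(0)\le\delta\le\delta_*$. Then (1) has a unique global strong solution, and for all $t\ge0$*
$$\mathcal E(t)+\int_0^t\mathcal D\,dt'\le C\delta,\tag{3}$$
$$(1+t)^sE_0(t)+(1+t)^{2s}E_1(t)+\int_0^t\big((1+t')^sD_0+(1+t')^{2s}D_1\big)\,dt'\le C\delta.\tag{4}$$

**Theorem B.** *Let $U^\varepsilon$ be solutions given by Theorem A whose data converge in $L^2$ to $U_0$ as $\varepsilon\to0$; for instance, the data may be fixed. Then (1) with $\varepsilon=0$ has a unique global strong solution $U^0$ with data $U_0$. Moreover,*
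$$\|U^\varepsilon(t)-U^0(t)\|^2\le Ce^{Ct}\big(\|U^\varepsilon(0)-U_0\|^2+\varepsilon\delta\big),$$
*and $U^\varepsilon\to U^0$ in $C_b([0,\infty);H^{m-1}_{co})$.*

Condition (2) is left implicit in [5], but it is necessary for (3). Indeed, for fixed $\varepsilon$, a bound on $\mathcal E$ bounds $\partial_tu_3$ in $H^1$ and, through the equation, $u$ in $H^2$. Both then converge weakly in these spaces to their initial values as $t\to0$, and their zero traces persist.

### 1.2 Previous work and what is new

Theorem A for $\zeta\le1/34$, with a weaker form of (4), is the main theorem of Gao, Peng, Wu and Yao [5, Theorem 1.1]. I know of no other proof. The two statements compare as follows.

- Their energy is $\mathcal E$, and every term of their dissipation is bounded by $C\mathcal D$.
- Their $\mathcal E_{tan},\mathcal D_{tan}$ are equivalent to $E_0,D_0$. Their weight on $D_0$ is $(1+t)^{1-2\zeta}$ instead of $(1+t)^{1-\zeta}$.
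- Their $\bar{\mathcal E}_{tan},\bar{\mathcal D}_{tan}$ are equivalent to $E_1,D_1$ with the top order $|\alpha|=m-1$ removed.

So Theorem A contains their theorem. Theorem B contains [5, Theorem 1.2], where the convergence is along a subsequence and local in space and time.

The incompressible analogue is due to Gao, Wu, Yao and Yin [6]. Local-in-time conormal bounds for the full inviscid limit are due to Masmoudi and Rousset [10] and, for compressible flow, to Wang, Xin and Yong [14]. For $\varepsilon=0$ in the whole space, Feng, Hong, Wang and Wu treat small $H^3$ data [3] and, with heat conduction, small $H^2$ data [4]. The hypothesis $\mathcal E(0)\le\delta$ does not control these norms uniformly in $\varepsilon$.

The main contribution here is the proof. The a priori estimate in [5] takes fifteen lemmas, many of them split by the order of differentiation. Four changes shorten it.

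1. After reflection, one $H^1$ estimate (Lemma 3) replaces the separate tangential, normal, density, time-derivative and negative-norm energy estimates.
2. The $H^1$ norm on vertical lines is an algebra norm. Product estimates therefore become two-dimensional, and the nonlinear terms fall into a few types.
3. A time weight depending on the horizontal frequency gives the negative norm and the low-frequency decay together.
4. The worst term in the vorticity equation, $\varepsilon\,\partial_3\rho\,\partial_3^2u_h$, is essentially a drift and need not be estimated. Hence $\partial_3^2\rho$ drops out of the bootstrap.

From [5] I keep the two levels of decay and the maximum principles for $w$ and $\partial_3\rho$. I also use reflection [1], the cross term of Matsumura–Nishida and Kawashima [11, 8], anisotropic products as in [2], the identity $u_3\partial_3=(u_3/\varphi)Z_3$ as in [10], and negative norms as in [7]. The time weight is a variant of Schonbek's Fourier splitting [12]. Apart from textbook inequalities and linear theory, the only result used without proof is classical local existence in $\mathbb R^3$ for fixed $\varepsilon$, stated in §5.3.

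## 2. Tools

In §§2–4 we work on $\mathbb R^3$ with *symmetric* $U$: the functions $a,u_h$ are even in $x_3$ and $u_3$ is odd. Put $n=m-1\ge4$.

All admissible weights give equivalent norms. So we take $\varphi$ smooth and odd, positive for $x_3>0$, equal to $x_3$ on $[-1,1]$, and constant on $[2,\infty)$. The constants $c,C$ and those in $\lesssim$ depend only on $m$ and $s$, unless stated otherwise.

**Commutation and interpolation.** By induction,
$$[Z_3^k,\partial_3]=\sum_{j<k}c_{kj}(x_3)\,\partial_3Z_3^j,\qquad c_{kj}\in C_b^\infty.\tag{5}$$
Hence the order of $Z^\alpha$ and $\nabla$ (or $S$) in our norms is immaterial. In particular $\|U\|_{X_n}\simeq\|U\|_{H^m_{co}}+\|\partial_3U\|_{H^{m-1}_{co}}$.

Let $\mu_j$ be either $\sum_{i\le j}\|Z_3^if\|$ or $\|f\|_{H^j_{co}}$. Integration by parts gives $\mu_j^2\lesssim\mu_{j-1}\mu_{j+1}$, and so
$$\mu_j\lesssim\mu_0^{1-j/k}\mu_k^{j/k}\qquad(0\le j\le k).\tag{6}$$

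**A sup bound.** We have
$$\|f\|_\infty^2\lesssim\|\nabla f\|\,\|\nabla_h\nabla f\|.\tag{7}$$
To see this, apply Cauchy–Schwarz to $\int|\hat f|$ using $\int_{\mathbb R^3}|\xi|^{-2}(\lambda^2+|\xi_h|^2)^{-1}d\xi=\pi^3/\lambda$, and optimize in $\lambda$.

**Products.** Define two functions of $x_h\in\mathbb R^2$:
$$|f|_v=\|f(x_h,\cdot)\|_{L^2(\mathbb R)},\qquad [\![f]\!]=|(f,\nabla f)|_v .$$
The $L^2(\mathbb R^2)$ norm of $[\![f]\!]$ is $\|f\|_{H^1}$. Since $\sup_{x_3}|f|\le|(f,\partial_3f)|_v$,
$$[\![fg]\!]\lesssim[\![f]\!]\,[\![g]\!]\quad\text{pointwise on }\mathbb R^2.\tag{8}$$
The planar Ladyzhenskaya and Sobolev inequalities, with Minkowski's inequality, give
$$\big\||f|_v\big\|_{L^4(\mathbb R^2)}^2\lesssim\|f\|\,\|\nabla_hf\|,\qquad\big\||f|_v\big\|_{L^\infty(\mathbb R^2)}\lesssim\|f\|_{H^2_{tan}}.\tag{9}$$
Now use Hölder's inequality on $\mathbb R^2$ with exponents $(2,\infty)$, $(4,4)$ or $(\infty,2)$. For integers $i,j\ge0$ with $i+j\ge2$,
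$$\|fg\|\lesssim\|f\|_{H^i_{tan}}\|(g,\partial_3g)\|_{H^j_{tan}},\qquad\|fg\|_{H^1}\lesssim\|f\|_{Y_i}\|g\|_{Y_j}.\tag{10}$$
Bounding $\|f\|_\infty$ by (7), we also get
$$\|fg\|_{H^1}\lesssim\|\nabla f\|_{H^2_{tan}}\|g\|_{H^1}.\tag{11}$$

By Leibniz's rule and (10), $X_k$ and $Y_k$ are algebras for $k\ge2$. Multiplication by an element of $X_2$ is bounded on $W$, on $H^2_{co}$, and for the norm $\|(f,\partial_3f)\|_{H^2_{tan}}$. Analytic functions of a small $a$ are estimated by their power series.

**The derivatives we use.** Put $Z_0=\partial_t$. The four fields $Z_0,\dots,Z_3$ commute. Let $I\subset\mathbb N^4$ consist of the $\alpha$ with
$$\alpha_0=0,\ |\alpha|\le n,\qquad\text{or}\qquad\alpha_0=1,\ \alpha_1+\alpha_2+2\alpha_3\le2 .$$
For $\alpha\in I$, let $\ell(\alpha)$ be the number of horizontal derivatives that can be added to $\alpha$ without leaving $I$. Write $e_j$ for the unit multi-indices. The next lemma says that the two spare derivatives required by (10) are available.

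**Lemma 1.** *Let $\beta+\gamma\in I$. Then $\ell(\beta)+\ell(\gamma)\ge2$. If $\beta\ne0$ and $j\in\{1,2,3\}$, then also $\gamma+e_j\in I$ and $\ell(\beta)+\ell(\gamma+e_j)\ge2$, except in the case*
$$j=3,\qquad\beta\in\{e_1,e_2\},\qquad\gamma\in\{e_0+e_1,e_0+e_2\}.$$

*Proof.* If there is no time derivative, both sums are at least $n-1$. Otherwise $\beta+\gamma$ has at most two spatial derivatives. The index without $\partial_t$ then has order at most $2$, and hence $\ell\ge2$, unless it is $\gamma+e_j$ with $|\gamma|=2$. In that case $\beta=e_0$ and $\ell(\beta)=2$. Finally, $\gamma_0=1$ and $\beta\neq0$ force $\gamma\in\{e_0,e_0+e_1,e_0+e_2\}$, so $\gamma+e_j\notin I$ only in the stated case. ∎

**Vertical transport.** Put $\tilde u=(u_h,u_3/\varphi)$ and $Z=(Z_1,Z_2,Z_3)$, so that $u\cdot\nabla=\tilde u\cdot Z$. For $i=0,1$,
$$\|\nabla^iZ^\alpha\tilde u_3\|\lesssim\|\nabla^iZ^\alpha u_3\|+\sum_{j=0}^{\alpha_3}\|Z^{\alpha-je_3}\partial_3u_3\|_{H^1}.\tag{12}$$
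This is clear on $|x_3|\ge2$. On the strip $|x_3|<2$, oddness gives
$$\tilde u_3=\frac{x_3}{\varphi}\int_0^1(\partial_3u_3)(x_h,\lambda x_3)\,d\lambda .$$
The averaging operator commutes with $\partial_t$, $\nabla_h$ and $x_3\partial_3$. It is bounded on $H^1$ of the strip because $\int_0^1\lambda^{-1/2}d\lambda<\infty$. Since $\varphi/x_3$ is smooth and positive on the closed strip, (12) follows.

**Lemma 2.** *If $\|U\|_{X_4}$ is small and $\partial_tu$ is given by (1), then*
$$\|(\partial_3u_3,\ \tilde u,\ u\cdot\nabla u)\|_{X_2}\lesssim\|U\|_{X_4}+\|\partial_tu\|_{X_1}.$$

*Proof.* The third momentum equation is
$$(1+\varepsilon)\partial_3^2u_3=\rho\dot u_3+\rho^2\partial_3a-\Delta_hu_3-\partial_3\operatorname{div}_hu_h .$$
Its right side obeys the claimed bound in $H^2_{co}$. This bounds $\partial_3u_3$ in $X_2$. Now use (12) and $u\cdot\nabla u=\tilde u\cdot Zu$. ∎

## 3. The linear estimate

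Put $b=1/\rho-1$ and $\mathcal A(p,v)=(\operatorname{div}v,\nabla p-Lv)$. The equations become
$$\partial_tU+\mathcal AU+u\cdot\nabla U=(-a\operatorname{div}u,\ bLu-a\nabla a).\tag{13}$$

For a triple $\sigma$ of vector fields let $\operatorname{Div}\sigma=\partial_1\sigma_1+\partial_2\sigma_2+J\partial_3\sigma_3$. Call $\sigma$ a *stress* if it is linear in $(a,Su)$, with constant coefficients bounded uniformly in $\varepsilon$. Both $\nabla a$ and $Lu$ are $\operatorname{Div}$ of a stress. For $Lu$, take $\sigma_j=\partial_ju+(\operatorname{div}u)\nabla x_j$ for $j=1,2$, and $\sigma_3=(\sqrt\varepsilon\,\partial_3u_h,\ \varepsilon\partial_3u_3+\operatorname{div}u)$. Thus
$$bLu-a\nabla a=\textstyle\sum q\operatorname{Div}\sigma,$$
a sum of two terms with $q\in\{a,b\}$ and $\sigma$ a stress.

For $V=(p,v)$, $V'=(p',v')$ and a small fixed $\kappa>0$, define
$$(V,V')_*=\langle V,V'\rangle_{H^1}+\kappa\langle v,\nabla p'\rangle+\kappa\langle v',\nabla p\rangle,\qquad d^+(V)=d(V)+\|(p,Jv)\|.$$
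The norm $\|\cdot\|_*$ is equivalent to the $H^1$ norm. Forcing terms will be given in the form
$$N=(f,\ g+\partial_1\tau_1+\partial_2\tau_2+J\chi),\qquad\|N\|_\sharp:=\|(f,g,\tau_1,\tau_2)\|_{H^1}+\|\chi\|.$$

**Lemma 3.** *We have*
$$(\mathcal AV,V)_*\ge c\,d(V)^2,\tag{14}$$
$$|(N,V)_*|\lesssim\|N\|_\sharp\,d^+(V)+\int[\![g]\!][\![v]\!]\,dx_h\lesssim\|N\|_\sharp\big(\|V\|_{H^1}+d(V)\big).\tag{15}$$
*If $\|u\|_{W^{1,\infty}}\lesssim\eta$, then $|(u\cdot\nabla V,V)_*|\lesssim\eta\|V\|_{H^1}^2$, and also*
$$|(u\cdot\nabla V,V)_*|\lesssim\eta\,d^+(V)^2+\|u_3\|_\infty\|v\|_{H^1}d(V)+\int\big([\![Su]\!][\![v]\!]+[\![u]\!][\![Sv]\!]\big)[\![v]\!]\,dx_h.\tag{16}$$

*Proof.* Integration by parts gives
$$(\mathcal AV,V)_*=-\langle Lv,v\rangle_{H^1}+\kappa\big(\|\nabla p\|^2-\langle Lv,\nabla p\rangle-\|\operatorname{div}v\|^2\big).$$
The first term is at least $c\|Sv\|_{H^1}^2$, and $\|Lv\|\lesssim\|Sv\|_{H^1}$. This proves (14) for small $\kappa$.

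For (15), use the identities
$$\langle\partial_j\tau_j,v\rangle_{H^1}=-\langle\tau_j,\partial_jv\rangle_{H^1},\quad\langle J\chi,v\rangle_{H^1}=\langle\chi,Jv-\Delta Jv\rangle,\quad\langle v,\nabla f\rangle=-\langle\operatorname{div}v,f\rangle,$$
the bound $\|\Delta Jv\|\lesssim\|Sv\|_{H^1}$, and Cauchy–Schwarz.

Finally,
$$\begin{aligned}(u\cdot\nabla V,V)_*={}&-\tfrac12\int(|V|^2+|\nabla V|^2)\operatorname{div}u+\sum_{j=1}^3\int(\partial_ju\cdot\nabla V)\cdot\partial_jV\\&+\kappa\int(u\cdot\nabla v)\cdot\nabla p-\kappa\int(u\cdot\nabla p)\operatorname{div}v .\end{aligned}$$
This gives the first transport bound. The terms containing $p$ are $O(\eta\,d^+(V)^2)$, except $\int u_3\partial_3v\cdot\nabla p$, which gives the second term of (16). Every remaining term has a factor $\operatorname{div}u$, $\nabla u_3$ or $\nabla_hv$. On each vertical line this factor is bounded by $C[\![Su]\!]$ or $C[\![Sv]\!]$, which gives the last term. ∎

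## 4. The a priori estimate

Let $\varepsilon\in(0,1)$, and let $U\in C([0,T];H^{m+10}(\mathbb R^3))$ be a symmetric solution of (13). Put
$$E=\sum_{\alpha\in I}\|Z^\alpha U\|_{H^1}^2\simeq\|U\|_{X_n}^2+\|\partial_tU\|_W^2,\qquad D=\sum_{\alpha\in I}d(Z^\alpha U)^2,$$
$$\mathcal X=\sup_{[0,T]}\big(E+(1+t)^sE_0+(1+t)^{2s}E_1\big)+\int_0^T\big(D+(1+t)^sD_0+(1+t)^{2s}D_1\big)\,dt .$$
In this section $\hat f(\xi,x_3)$, with $\xi\in\mathbb R^2$, is the horizontal Fourier transform. Let
$$\|f\|_-^2=\int_{|\xi|\le1}|\xi|^{-2s}\|\hat f(\xi,\cdot)\|_{H^1(\mathbb R)}^2\,d\xi,\qquad Q=E(0)+\|U(0)\|_-^2 .$$

**Proposition 4.** *There is $\eta>0$, depending only on $m$ and $s$, such that $\mathcal X\le\eta^2$ and $\sup_{[0,T]}\|\nabla U\|_\infty\le\eta$ imply*
$$\mathcal X+\sup_{[0,T]}\|U\|_-^2\lesssim Q,\qquad\sup_{[0,T]}\|\nabla U\|_\infty\lesssim\|(w,\partial_3a)(0)\|_\infty+\sqrt Q.\tag{17}$$

*Proof.*

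**Step 1: sizes of the factors.** By (7), $\|U\|_\infty\lesssim\eta$. For $\alpha\in I$ we claim
$$\|Z^\alpha(U,b)\|_{H^1}\lesssim\sqrt E,\qquad\|Z^\alpha Su\|_{H^1}+\|Z^\alpha\nabla(a,b)\|\lesssim\sqrt D,\tag{18}$$
$$\|Z^\alpha(a,b,Ju,\tilde u_3)\|_{H^1}\lesssim\sqrt D\qquad\text{if }\alpha\ne0.\tag{19}$$

In (18) only $b$ needs comment. By Lemma 1 and (10), $\sum_{\alpha\in I}\|Z^\alpha f\|_{H^1}$ is an algebra norm. We apply this to $b=\sum_{k\ge1}(-a)^k$, and we apply (10) to $\nabla b=-(1+b)^2\nabla a$. In the same way $\|b\|_{Y_n}\lesssim\sqrt{E_0}$.

For (19), note that $|\nabla Ju|\le|Su|$. So (18) gives the bound on $(a,b,Ju)$ whenever $\alpha$ contains a spatial derivative. For $\alpha=e_0$, the equations give in addition $\|\partial_t(a,b,Ju)\|\lesssim d(U)$. The bound on $\tilde u_3$ then follows from (12).

Also, by (7),
$$\|(u_3,\ Su,\ \nabla_hSu,\ \nabla_ha)\|_\infty\lesssim(D_0D_1)^{1/4}.\tag{20}$$

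**Step 2: the undifferentiated equation.** Write (13) as
$$\partial_tU+\mathcal AU=F+(0,J\chi),\qquad\chi=\textstyle\sum q\,\partial_3\sigma_3.\tag{21}$$
Here $F$ collects $u\cdot\nabla U$, $a\operatorname{div}u$ and $q\,\partial_j\sigma_j$ for $j=1,2$. Let $\mathcal N_p$ be the $L^p(\mathbb R^2)$ norm of $[\![F]\!]+|\chi|_v$. By (8),
$$[\![F]\!]+|\chi|_v\lesssim[\![U]\!]\big([\![(\nabla_hU,Su,\nabla_hSu)]\!]+|\nabla a|_v\big)+\sup_{x_3}|(u_3,\partial_3u_3)|\;|(\nabla U,Z_3\nabla U)|_v .$$
The last term accounts for $u_3\partial_3U$ and $u_3\partial_3\nabla U=\tilde u_3Z_3\nabla U$. The four factors on the right satisfy:

- $[\![U]\!]$ is $O(\sqrt{E_0})$ in $L^2\cap L^\infty$, by (9);
- the bracket is $O(\sqrt{D_0})$ in $L^2$;
- the supremum is $O((E_0D_0)^{1/4})$ in $L^2$, since $\sup_{x_3}|f|^2\le|f|_v|\partial_3f|_v$, and $O((D_0D_1)^{1/4})$ in $L^\infty$, by (20);
- the last factor is $O(E_0^{3/8}E^{1/8})$ in $L^2$, by (6) with $k=4$.

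Using $E_0\le E$ in the second line, we obtain
$$\mathcal N_1^2\lesssim E_0D_0+E^{1/4}E_0^{5/4}D_0^{1/2},\tag{22}$$
$$\mathcal N_2\lesssim\sqrt{E_0D_0}+(E_0D_0)^{1/4}(ED_1)^{1/4}\lesssim\sqrt{E_0D_0}+\eta\sqrt{D_1}.\tag{23}$$

**Step 3: low horizontal frequencies.** Since $s>6/7$, we can fix $\lambda$ with $1<\lambda<7s/4-1/2$. Then $\lambda<2s$. By (22) and Cauchy–Schwarz,
$$\int_0^T(1+t)^\lambda\mathcal N_1^2\,dt\lesssim\mathcal X^2+\mathcal X^{3/2}\int_0^T(1+t)^{\lambda-7s/4}\big((1+t)^sD_0\big)^{1/2}dt\lesssim\mathcal X^2 .$$
In particular $\int\mathcal N_1\,dt\lesssim\mathcal X$ and $\int(1+t)\mathcal N_1^2\,dt\lesssim\mathcal X^2$.

The proofs of (14) and (15) work for each fixed $\xi$, with $\nabla_h$ replaced by $i\xi$ and real parts taken. For $0<|\xi|\le1$, let $y=\|\hat U(t,\xi,\cdot)\|_*$ and $d=d(\hat U(t,\xi,\cdot))$. Then $d\gtrsim|\xi|y$. Since $\|\hat F\|_{H^1(\mathbb R)}+\|\hat\chi\|_{L^2(\mathbb R)}\lesssim\mathcal N_1$, equation (21) gives
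$$\partial_t(y^2)+c\,d^2\lesssim\mathcal N_1(y+d).$$

Multiply by $\omega=(t+K|\xi|^{-2})^s$. We have $\partial_t\omega\le K^{-1}|\xi|^2\omega$, so the term $y^2\partial_t\omega$ is absorbed by $c\,\omega d^2$ once $K\ge1$ is fixed large. Also $\sqrt\omega\lesssim|\xi|^{-s}(1+\sqrt t\,|\xi|)$, so
$$\sqrt\omega\,(y+d)\lesssim|\xi|^{-s}\big(y+\sqrt{1+t}\;d\big).$$
Young's inequality now gives
$$\partial_t(\omega y^2)+c\,\omega d^2\lesssim|\xi|^{-s}\mathcal N_1\sqrt\omega\,y+|\xi|^{-2s}(1+t)\mathcal N_1^2 .$$
Therefore $\sup_t\omega y^2+\int\omega d^2\,dt\lesssim|\xi|^{-2s}\big(y(0)^2+\mathcal X^2\big)$.

Integrate over $|\xi|\le1$, using $s<1$ and $\omega\ge\max\{|\xi|^{-2s},(1+t)^s\}$. If $U^\flat$ denotes the part of $U$ with $|\xi|\le1$, then
$$\sup_{[0,T]}\big(\|U\|_-^2+(1+t)^s\|U^\flat\|_{H^1}^2\big)+\int_0^T(1+t)^sd(U^\flat)^2\,dt\lesssim Q+\mathcal X^2.\tag{24}$$

**Step 4: the differentiated equation.** Let $0\ne\alpha\in I$ and $V=(p,v)=Z^\alpha U$. By (13),
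$$\partial_tV+\mathcal AV+u\cdot\nabla V=[\mathcal A,Z^\alpha]U+N,\qquad N=(f,\ g+\partial_1\tau_1+\partial_2\tau_2+J\chi).\tag{25}$$
Here $\tau_j=\sum q\,Z^\alpha\sigma_j$ and $\chi=\sum Z^\alpha(q\,\partial_3\sigma_3)$. The pair $(f,g)$ is a linear combination of the following terms, where $j\in\{1,2\}$ and $\beta+\gamma=\alpha$:

- (i) $Z^\beta a\;Z^\gamma\operatorname{div}u$, which occurs only in $f$;
- (ii) $\partial_jq\;Z^\alpha\sigma_j$, and $Z^\beta q\;\partial_jZ^\gamma\sigma_j$ with $\beta\ne0$;
- (iii) $Z^\beta u_j\;\partial_jZ^\gamma U$ with $\beta\ne0$;
- (iv) $Z^\beta\tilde u_3\;Z_3Z^\gamma U$ with $\beta\ne0$.

The exception in Lemma 1 produces the terms $\partial_j\tilde u_3\,Z_3\partial_i\partial_tU$ of type (iv), with $i,j\in\{1,2\}$. We remove them from $N$ and treat them in Step 6.

To all other products we apply Lemma 1, (10), (18) and (19). In $\tau_j$, $\chi$ and (i)–(iii), the first factor contributes $\sqrt E$ and the second $\sqrt D$. In (iv) the roles are reversed. Hence
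$$\|N\|_\sharp\lesssim\sqrt{ED}.\tag{26}$$

**Step 5: horizontal derivatives.** Let $Z^\alpha=\partial_h^\alpha$, so that $[\mathcal A,Z^\alpha]=0$. Note that $\|\partial_jV'\|_{H^1}\le d(V')+d(\partial_jV')$ for any $V'$ and $j=1,2$.

Suppose first that $|\alpha|\ge2$. Then $\|V\|_{H^1}+d(V)\lesssim\sqrt{D_1}$. The terms $\tau_j$, $\chi$ and (i)–(iii) involve only horizontal fields, so the argument for (26) bounds them by $\sqrt{E_0D_0}$. By (12), $\|\nabla\partial_h^\beta\tilde u_3\|\lesssim\sqrt{D_1}$ for $1\le|\beta|\le n$. So (iv) is $O(\sqrt{ED_1})$ in $H^1$, by (11) if $|\beta|=1$ and by (10) if $|\beta|\ge2$. Lemma 3 gives
$$\frac d{dt}\|V\|_*^2+c\,d(V)^2\lesssim\big(\sqrt{E_0D_0}+\eta\sqrt{D_1}\big)\sqrt{D_1}.$$

The same inequality holds for $V=\partial_jU$. To see this, pair (21) with $-\partial_j^2U$ and use (14), (15) and (23).

Summing over $\alpha$, with $\tilde E_1=\sum_{1\le|\alpha|\le n}\|\partial_h^\alpha U\|_*^2\simeq E_1$, we obtain for small $\eta$
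$$\frac d{dt}\tilde E_1+cD_1\lesssim E_0D_0 .$$
By Plancherel's theorem,
$$E_0\lesssim\|U^\flat\|_{H^1}^2+E_1,\qquad E_1\lesssim D_0\lesssim d(U^\flat)^2+D_1 .$$
Multiply the differential inequality by $(K'+t)^{2s}$. Differentiating this weight costs at most $C(K'+t)^{2s-1}(d(U^\flat)^2+D_1)$. The $D_1$ part is absorbed once $K'$ is fixed large. The other part is controlled by (24), because $2s-1\le s$. Finally, $\int(1+t)^{2s}E_0D_0\,dt\le\mathcal X^2$. Together with (24), this proves
$$\sup_{[0,T]}\big((1+t)^sE_0+(1+t)^{2s}E_1\big)+\int_0^T\big((1+t)^sD_0+(1+t)^{2s}D_1\big)dt\lesssim Q+\mathcal X^2.\tag{27}$$

**Step 6: all derivatives in $I$.** Let $0\ne\alpha\in I$, and pair (25) with $V$. By (19), $d^+(V)\lesssim\sqrt D$. By (9),
$$\big\|[\![Z^\beta u]\!]\big\|_{L^4(\mathbb R^2)}^2\lesssim\sqrt{ED}\qquad(\beta\in I).$$

Consider the integral in (16), and the contributions of (iii) and (iv) to $\int[\![g]\!][\![v]\!]\,dx_h$. By (8), each has two factors of the form $[\![Z^\beta u]\!]$ with $\beta\in I$, and a third factor that is $O(\sqrt D)$ in $L^2$. So each is $O(\sqrt E\,D)$. In (ii), both factors are $O(\sqrt D)$ by (18) and (19). So (ii) is $O(D)$ in $H^1$, and it too contributes $O(\sqrt E\,D)$. With (15), (16), (20) and (26), this gives
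$$|(N,V)_*|+|(u\cdot\nabla V,V)_*|\lesssim\eta D .$$

Next consider the terms removed in Step 4. We have $\|Z_3\partial_i\partial_tu\|_{H^1}\le d(Z_3\partial_tU)\le\sqrt D$. By Lemma 2, (18) and (19),
$$\|\partial_ta\|_{X_2}=\|\tilde u\cdot Za+\rho\operatorname{div}u\|_{X_2}\lesssim\sqrt D,\qquad\|\partial_j\tilde u_3\|_{Y_2}\lesssim\sqrt D .$$
So these terms are $O(D)$ in $H^1$, and their pairing with $V$ is $O(\eta D)$.

It remains to treat the linear commutator, which vanishes unless $\alpha_3\ge1$. Put $d_<=\sum_{j=1}^{\alpha_3}d(Z^{\alpha-je_3}U)$. Writing $\mathcal AU=(\operatorname{div}u,-\operatorname{Div}\sigma)$ with $\sigma$ a stress, we have
$$[\mathcal A,Z^\alpha]U=\big(f',\ \operatorname{Div}\tau'+J[Z^\alpha,\partial_3]\sigma_3\big),$$
where $f'$ and $\tau'$ are linear in $[Z^\alpha,S]u$. By (5), this is a forcing with $g=0$ and $\sharp$-norm $O(d_<)$. Since $V=\varphi\,\partial_3Z^{\alpha-e_3}U$, we also have $d^+(V)\lesssim d(V)+d_<$. So (15) and Young's inequality give
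$$\frac d{dt}\|Z^\alpha U\|_*^2+c\,d(Z^\alpha U)^2\lesssim\eta D+d_<^2 .$$

Integrate in time and induct on $\alpha_3$; the index $\alpha=0$ is covered by (27). This yields $\sup E+\int D\,dt\lesssim Q+\eta\mathcal X$. Adding (27) gives $\mathcal X\lesssim Q$ for small $\eta$. With (24), this is the first half of (17).

**Step 7: the Lipschitz bound.** By (7) and Lemma 2,
$$\|(\nabla_hU,\ \partial_3u_3,\ \partial_tu)\|_\infty\lesssim\sqrt E.\tag{28}$$
It therefore suffices to bound $w$ and $r=\partial_3\ln\rho$.

Taking the curl of the momentum equation gives, for $j=1,2$,
$$\rho\dot w_j-(\Delta_h+\varepsilon\partial_3^2)w_j=\rho\,(\partial_ju\cdot\nabla u_3-\partial_3u\cdot\nabla u_j)+\dot u_3\,\partial_ja-r\,\rho\dot u_j .$$
In the last term substitute
$$\rho\dot u_j=\varepsilon\partial_3w_j+\varepsilon\partial_j\partial_3u_3+\Delta_hu_j+\partial_j\operatorname{div}u-\rho^2\partial_ja,$$
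and move the first summand to the left. Each product in $\partial_ju\cdot\nabla u_3-\partial_3u\cdot\nabla u_j$ contains an entry of $Su$, and $|\nabla U|+|\dot u_3|\lesssim\eta$. Hence
$$\big|\rho\dot w+\varepsilon r\,\partial_3w-(\Delta_h+\varepsilon\partial_3^2)w\big|\lesssim|(Su,\nabla_hSu,\nabla_ha)| .$$
The maximum principle, (20) and Hölder's inequality give
$$\begin{aligned}\|w(t)\|_\infty&\lesssim\|w(0)\|_\infty+\int_0^T(D_0D_1)^{1/4}dt'\\&\lesssim\|w(0)\|_\infty+\sqrt{\mathcal X}\,\Big(\int_0^\infty(1+t')^{-3s/2}dt'\Big)^{1/2}.\end{aligned}$$
The last integral is finite.

The continuity equation gives $\dot r+\partial_3u\cdot\nabla\ln\rho+\partial_3\operatorname{div}u=0$. Eliminating $\partial_3\operatorname{div}u$ with the third momentum equation, we get
$$\dot r+\Big(\frac1{1+\varepsilon}+B\Big)r=G,\tag{29}$$
where
$$B=\frac{\rho^3-1}{1+\varepsilon}+\partial_3u_3,\qquad G=-\partial_3u_h\cdot\nabla_h\ln\rho-\frac{\rho\dot u_3-\Delta_hu_3+\varepsilon\partial_3\operatorname{div}_hu_h}{1+\varepsilon}.$$

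By (18) and (19), $\|\partial_tu_3\|_{X_2}\lesssim\|\partial_tu_3\|_{H^1}+\|S\partial_tu\|_{X_1}\lesssim\sqrt D$. Since also $\|Su\|_{X_3}\lesssim\sqrt D$, the fraction in $G$ is $O(\sqrt D)$ in $X_2$. The first term of $G$ is $O(\sqrt D)$ in $L^\infty$, by (20). After multiplication by $\sqrt\varepsilon$ it is $O(\sqrt D)$ in $X_2$, because $\sqrt\varepsilon\,\partial_3u_h$ is part of $Su$. Using Lemma 2 for $B$, we conclude that
$$\|B\|_{X_2}\lesssim\eta,\qquad\|G\|_\infty+\sqrt\varepsilon\,\|G\|_{X_2}\lesssim\sqrt D.\tag{30}$$
For small $\eta$, the damping coefficient in (29) is at least $1/4$. Integrating along trajectories,
$$\|r(t)\|_\infty\le\|r(0)\|_\infty+C\int_0^te^{-(t-t')/4}\sqrt{D(t')}\,dt'\lesssim\|\partial_3a(0)\|_\infty+\sqrt{\mathcal X}.$$
This completes the proof of (17). ∎

The second normal derivative of the density was not used above. We will recover it from the following linear estimate.

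**Lemma 5.** *Under the hypotheses of Proposition 4, let $\theta$ solve (29) in place of $r$, with the same $u,B,G$ and any $\theta(0)\in H^\infty(\mathbb R^3)$. Then*
$$\sup_{[0,T]}\varepsilon\|\theta\|_{X_2}^2+\int_0^T\varepsilon\|\theta\|_{X_2}^2\,dt\lesssim\varepsilon\|\theta(0)\|_{X_2}^2+Q .$$

*Proof.* For spatial $\alpha$ with $|\alpha|\le2$, apply $Z^\alpha$ and pair with $Z^\alpha\theta$ in $H^1$. The transport commutator consists of terms $Z^\beta\tilde u\cdot ZZ^\gamma\theta$ with $1\le|\beta|\le2$. For these, $\|Z^\beta\tilde u\|_{Y_2}\lesssim\eta+\sqrt D$ by (18) and (19). So (10), (30) and the Lipschitz bound give
$$\frac d{dt}\|\theta\|_{X_2}^2+\|\theta\|_{X_2}^2\lesssim(\eta+\sqrt D)\|\theta\|_{X_2}^2+\|G\|_{X_2}\|\theta\|_{X_2}.$$
Thus $z=\varepsilon\|\theta\|_{X_2}^2$ satisfies $z'+z/2\lesssim Dz+D$. Apply Gronwall's lemma and (17). ∎

## 5. Proof of the theorems

### 5.1 Stability and uniqueness

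**Lemma 6.** *Let $0\le\varepsilon'\le\varepsilon<1$. Let $U$ and $\bar U$ be strong solutions of (1) on $[0,T]$ with parameters $\varepsilon'$ and $\varepsilon$ respectively. Assume that $\nabla\bar U$ and $\dot{\bar u}=\partial_t\bar u+\bar u\cdot\nabla\bar u$ are bounded. Then*
$$\|(U-\bar U)(t)\|^2\le Ce^{Ct}\Big(\|(U-\bar U)(0)\|^2+\int_0^t\|(\varepsilon-\varepsilon')\partial_3^2\bar u\|^2dt'\Big),$$
*where $C$ depends only on the sup norms of $\rho$, $1/\rho$, $\bar\rho$, $\nabla\bar U$ and $\dot{\bar u}$.*

*Proof.* Let $L'$ be the viscous operator with parameter $\varepsilon'$. The difference $V=(p,v)=U-\bar U$ satisfies
$$\partial_tp+u\cdot\nabla p=-v\cdot\nabla\bar\rho-\rho\operatorname{div}v-p\operatorname{div}\bar u,$$
$$\rho(\partial_tv+u\cdot\nabla v)-L'v+\nabla(P-\bar P)=-p\dot{\bar u}-\rho\,v\cdot\nabla\bar u+(\varepsilon'-\varepsilon)\partial_3^2\bar u .$$
Multiply by $p$ and $v$ and integrate; the boundary terms vanish. The transport term in the first equation gives $\frac12\int p^2(\operatorname{div}\bar u+\operatorname{div}v)$ on the right, and $p$ is bounded. Therefore
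$$\frac d{dt}\int(p^2+\rho|v|^2)+2\|\operatorname{div}v\|^2\le C\|V\|\big(\|V\|+\|\operatorname{div}v\|+\|(\varepsilon-\varepsilon')\partial_3^2\bar u\|\big).$$
Young's inequality and Gronwall's lemma finish the proof. ∎

### 5.2 Reflecting and smoothing the data

In this subsection all functions are taken at $t=0$. Extend the data symmetrically to $\mathbb R^3$. By (2), the extensions satisfy $a\in H^1$, $u\in H^2$ and $\partial_tu\in H^1$. So the identity
$$M:=Lu-\nabla P=\rho(\partial_tu+u\cdot\nabla u)$$
holds on $\mathbb R^3$. Since $\varphi(0)=0$, applying $Z_3$ creates no boundary terms, so the conormal norms of $U$, $\partial_tu$ and their gradients carry over.

Because $\partial_3u_h=w+\nabla_hu_3$, the hypothesis $\mathcal E(0)\le\delta$ bounds $\partial_tu$ in $X_1$. With Lemma 2,
$$\|U\|_{X_n}+\|\partial_tu\|_{X_1}+\|(\partial_3u_3,u\cdot\nabla u)\|_{X_2}\lesssim\sqrt\delta .$$

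We also need $\partial_tu$ in $Y_2$. The field $M$ is the divergence of a matrix that is linear in $(\nabla u,\rho^3-1)$, and this matrix is $O(\sqrt\delta)$ in $H^4_{tan}$. Splitting the full Fourier space into $|\xi_3|\le|\xi_h|$ and its complement gives, for $j=1,2,3$,
$$\|M_j\|_{Y_2}\lesssim\sqrt\delta+\|(M_j,\partial_3M_j)\|_{H^2_{tan}} .$$
Multiplication by $\rho^{\pm1}$ is bounded for both norms, so the same inequality holds with $\partial_tu_j$ in place of $M_j$. For $j=3$, its right side is $O(\sqrt\delta)$ by hypothesis. Then $\partial_3u_h=w+\nabla_hu_3$ gives the same for $j=1,2$. Hence $\|\partial_tu\|_W+\|M\|_W\lesssim\sqrt\delta$.

Let $\psi_\nu=\nu^{-3}\psi(\cdot/\nu)$ be a nonnegative, radial, compactly supported mollifier. Convolution with $\psi_\nu$ is bounded on $X_k$ and $Y_k$, uniformly for small $\nu$. This is clear away from $x_3=0$. Near $x_3=0$ it follows by iterating
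$$x_3\partial_3(\psi_\nu*f)=\psi_\nu*(x_3\partial_3f)+(\partial_3(x_3\psi))_\nu*f .$$

We smooth the velocity and the pressure:
$$u^\nu=\psi_\nu*u,\qquad(\rho^\nu)^3=\psi_\nu*\rho^3,\qquad\text{so that}\quad M^\nu=\psi_\nu*M .$$
The data $U^\nu$ are symmetric, belong to $H^\infty$, and converge to $U$ in $H^1$. They satisfy
$$\|U^\nu\|_{X_n}+\|M^\nu\|_W+\|\partial_3u_3^\nu\|_{X_2}\lesssim\sqrt\delta,\qquad\|(w^\nu,\partial_3a^\nu)\|_\infty\lesssim\delta^{1/3}.$$
By (12), $\|\tilde u^\nu\|_{X_2}\lesssim\sqrt\delta$. Hence
$$\partial_tU^\nu=(-\rho^\nu\operatorname{div}u^\nu,\ M^\nu/\rho^\nu)-\tilde u^\nu\cdot ZU^\nu$$
is $O(\sqrt\delta)$ in $W$.

Finally, $\|f\|_-\lesssim\|[\![f]\!]\|_{L^1(\mathbb R^2)}$ because $s<1$. So by (8), the difference $(\rho^3-1)/3-a=a^2+a^3/3$ is $O(\delta)$ in $\|\cdot\|_-$, and likewise for $a^\nu$. Convolution does not increase $\|\cdot\|_-$. Therefore $Q\lesssim\delta$ for the smoothed data, uniformly in $\nu$ and $\varepsilon$.

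### 5.3 Global smooth solutions

We use the classical local theory for symmetric hyperbolic–parabolic systems ([13], [8, Theorem 2.9]). It applies after multiplying the continuity equation by $\rho$, because $L$ is strongly elliptic for $\varepsilon>0$.

> Let $\varepsilon>0$, let $k\ge4$ be an integer, and let $U(0)\in H^k(\mathbb R^3)$ with $\frac12\le\rho(0)\le2$. Then (13) has a unique solution with $U\in C([0,T];H^k)$, $u\in L^2(0,T;H^{k+1})$ and $\rho>0$. The time $T>0$ depends only on $\varepsilon$, $k$ and a bound for $\|U(0)\|_{H^k}$.

Apply this to the smoothed data with $k=m+10$. The solution $U^\nu$ is symmetric by uniqueness. The quantities $\mathcal X$ and $\sup\|\nabla U^\nu\|_\infty$ depend continuously on $T$. At $T=0$ they are $O(\delta)$ and $O(\delta^{1/3})$. For small $\delta_*$, Proposition 4 and a continuity argument give, on the whole interval of existence,
$$\mathcal X+\sup\|U^\nu\|_-^2\lesssim\delta,\qquad\sup\|\nabla U^\nu\|_\infty\lesssim\delta^{1/3}.\tag{31}$$

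To see that this interval is $[0,\infty)$, we use Moser's inequalities [9, Proposition 2.1]. For $|\alpha|\le k$ and $\|a\|_\infty\le\frac12$, they read
$$\|fg\|_{H^k}\lesssim\|f\|_\infty\|g\|_{H^k}+\|g\|_\infty\|f\|_{H^k},\qquad\|b\|_{H^k}\lesssim\|a\|_{H^k},$$
$$\|[\partial^\alpha,f]g\|\lesssim\|\nabla f\|_\infty\|g\|_{H^{k-1}}+\|g\|_\infty\|f\|_{H^k}.$$
Drop $\nu$ and pair (13) with $U$ in $H^k$. Write $a\nabla a=\nabla(a^2/2)$, and write $bLu$ as $\operatorname{Div}(b\sigma)$ plus a term bilinear in $\nabla b$ and $Su$. Estimate the latter in $H^{k-1}$. Since $\|U\|_{W^{1,\infty}}\lesssim\delta^{1/3}$, we get
$$\frac d{dt}\|U\|_{H^k}^2+c\|Su\|_{H^k}^2\lesssim\delta^{1/3}\big(\|U\|_{H^k}^2+\|Su\|_{H^k}^2+\|U\|_{H^k}\|\nabla u\|_{H^k}\big).$$
As $\|\nabla u\|_{H^k}\le\varepsilon^{-1/2}\|Su\|_{H^k}$, it follows that $\frac d{dt}\|U\|_{H^k}^2\lesssim\varepsilon^{-1}\|U\|_{H^k}^2$. The $H^k$ norm therefore cannot blow up in finite time, and $U^\nu$ is global.

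### 5.4 Proof of Theorem A

By symmetry, each $U^\nu$ restricts to a strong solution of (1) on $\mathbb R^3_+$. By (28), (31) and Lemma 6, the family is Cauchy in $C([0,T];L^2)$ as $\nu\to0$, for every $T$. The Lipschitz bound makes the convergence uniform as well. Call the limit $U$.

For each $t$, the function $Lu^\nu=\rho^\nu\dot u^\nu+\nabla P^\nu$ is bounded in $L^2$. So $\partial_tu^\nu(t)$ converges weakly to the value of $\partial_tu(t)$ given by the equation. By weak lower semicontinuity, $U$ is a strong solution satisfying (31), and $\partial_tu$ is bounded. Lemma 6 shows that it is the only strong solution with these data.

The bounds (31) give (4). They also give all of (3) except the terms $\varepsilon\|\partial_3^2a\|_{H^2_{co}}^2$. These need a separate argument, because the odd function $\partial_3a(0)$ may jump across $x_3=0$.

Let $r_0$ be the *even* extension of $\partial_3\ln\rho(0)|_{\mathbb R^3_+}$. Then $\varepsilon\|r_0\|_{X_2}^2\lesssim\delta$. Let $\theta^\nu$ solve (29) with the coefficients of $U^\nu$ and data $\psi_\nu*r_0$. Lemma 5 gives
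$$\sup_{t\ge0}\varepsilon\|\theta^\nu\|_{X_2}^2+\int_0^\infty\varepsilon\|\theta^\nu\|_{X_2}^2\,dt\lesssim\delta .$$

The difference $\theta^\nu-\partial_3\ln\rho^\nu$ solves (29) with $G=0$, and $u_3^\nu=0$ on the boundary. So its $L^2(\mathbb R^3_+)$ norm is nonincreasing in time. At $t=0$ this norm tends to zero with $\nu$. Hence $\theta^\nu(t)\rightharpoonup r(t)=\partial_3\ln\rho(t)$ on $\mathbb R^3_+$, and $r$ inherits the displayed bound there. Since $\partial_3a=\rho r$ and $X_2$ is an algebra, so does $\partial_3a$. This completes (3). ∎

### 5.5 Proof of Theorem B

By (3), $\int_0^\infty\|\varepsilon\partial_3^2u^\varepsilon\|^2dt\lesssim\varepsilon\delta$. For $\varepsilon'\le\varepsilon$, Lemma 6 therefore gives
$$\|U^\varepsilon(t)-U^{\varepsilon'}(t)\|^2\le Ce^{Ct}\big(\|U^\varepsilon(0)-U^{\varepsilon'}(0)\|^2+\varepsilon\delta\big),$$
with $C$ independent of $\varepsilon,\varepsilon'$ and $t$. So $U^\varepsilon$ converges in $C([0,T];L^2)$ for every $T$, at the stated rate.

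The limit $U^0$ inherits the uniform bounds, and $\varepsilon\partial_3^2u^\varepsilon\to0$ in $L^2_tL^2$. Thus $U^0$ is a strong solution for $\varepsilon=0$, with $\nabla U^0$ and $\dot u^0$ bounded. It is unique by Lemma 6.

By (4), $\|U^\varepsilon(t)\|^2+\|U^0(t)\|^2\lesssim\delta(1+t)^{-s}$, so the $L^2$ convergence is uniform on $[0,\infty)$. Interpolating by (6) with the uniform $H^m_{co}$ bound gives continuity in time and uniform convergence in $H^{m-1}_{co}$. ∎

## References

1. H. Beirão da Veiga, F. Crispo, C. R. Grisanti, *On the reduction of PDE's problems in the half-space, under the slip boundary condition, to the corresponding problems in the whole space*, arXiv:1008.3252.
2. J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, *Fluids with anisotropic viscosity*, Math. Model. Numer. Anal. 34 (2000), 315–335.
3. Z. Feng, G. Hong, Y. Wang, J. Wu, *Stability and decay rates for the 3D compressible Navier–Stokes equations with eddy diffusion*, preprint (as described in [4]).
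4. Z. Feng, G. Hong, Y. Wang, J. Wu, *Global stability and nonlinear asymptotics for the three-dimensional compressible Navier–Stokes–Fourier system with horizontal shear viscosity*, arXiv:2611.24332.
5. J. Gao, L. Peng, J. Wu, Z.-A. Yao, *Global uniform regularity and vanishing vertical viscosity limit for the compressible Navier–Stokes equations in the half-space*, arXiv:2605.23233.
6. J. Gao, J. Wu, Z.-A. Yao, X. Yin, *Global uniform regularity for the 3D incompressible MHD equations with slip boundary condition near an equilibrium*, arXiv:2408.14123.
7. Y. Guo, Y. Wang, *Decay of dissipative equations and negative Sobolev spaces*, Comm. Partial Differential Equations 37 (2012), 2165–2208.
8. S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1983.
9. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
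10. N. Masmoudi, F. Rousset, *Uniform regularity for the Navier–Stokes equation with Navier boundary condition*, Arch. Ration. Mech. Anal. 203 (2012), 529–575.
11. A. Matsumura, T. Nishida, *The initial value problem for the equations of motion of viscous and heat-conductive gases*, J. Math. Kyoto Univ. 20 (1980), 67–104.
12. M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 88 (1985), 209–222.
13. A. I. Vol'pert, S. I. Khudyaev, *On the Cauchy problem for composite systems of nonlinear differential equations*, Math. USSR-Sb. 16 (1972), 517–544.
14. Y. Wang, Z. Xin, Y. Yong, *Uniform regularity and vanishing viscosity limit for the compressible Navier–Stokes with general Navier-slip boundary conditions in three-dimensional domains*, SIAM J. Math. Anal. 47 (2015), 4123–4191.
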